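\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}

\title{The equitable list colouring conjecture holds asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on $n$ vertices is \emph{equitably $k$-choosable} if, whenever each vertex is given a list of $k$ colours, there is a proper colouring from these lists that uses no colour more than $\lceil n/k\rceil$ times. In 2003, Kostochka, Pelsmajer and West conjectured that every graph of maximum degree $\Delta$ is equitably $k$-choosable for all $k\geq\Delta+1$. This would be a list version of the Hajnal--Szemer\'edi theorem. We prove the asymptotic form of their conjecture by showing that $k\geq\Delta+O(\Delta/(\log\Delta)^{1/3})$ suffices, whatever the value of $n$. This improves on the bound $k\geq\frac76\Delta$ of Kierstead and Kostochka. We also show that, when $k$ is large and $\Delta\leq(1-\eps)k$, the colouring can be built by adding vertices one at a time and recolouring a number of vertices at each step that depends only on $\eps$.
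\end{abstract}

\section{Introduction}

All graphs here are finite and simple. For a positive integer $k$, a \emph{$k$-assignment} for a graph $G$ is a function $L$ that gives each vertex $w$ a list $L(w)$ of $k$ colours. An \emph{$L$-colouring} of $G$ is a proper colouring in which every vertex receives a colour from its list. It is \emph{$s$-bounded} if no colour is used more than $s$ times. A graph on $n$ vertices is \emph{equitably $k$-choosable} if it has an $\lceil n/k\rceil$-bounded $L$-colouring for every $k$-assignment $L$.

Hajnal and Szemer\'edi \cite{HajSze} proved that if $k\geq\Delta+1$, then every graph of maximum degree $\Delta$ has a proper $k$-colouring whose class sizes differ by at most one. Kostochka, Pelsmajer and West \cite{KosPelWes} introduced equitable choosability and conjectured that every such graph is also equitably $k$-choosable. The complete graph $K_{\Delta+1}$ shows that the bound on $k$ could not be lowered.

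The conjecture was proved in \cite{KosPelWes} for several classes of graphs, and for $\Delta\leq3$ by Pelsmajer \cite{Pel} and by Wang and Lih \cite{WanLih}. The latter two papers also give general bounds on $k$ that are quadratic in $\Delta$. The closest earlier work is that of Kierstead and Kostochka \cite{KieKos13}. They proved the conjecture for $\Delta\leq7$, and showed that $k=\Delta+2$ suffices for graphs with at least $\Delta^3$ vertices. Without a restriction on the number of vertices, they showed that $k\geq\frac76\Delta$ suffices when $\Delta\geq31$. To our knowledge this has remained the best general bound for large $\Delta$. Other relatives of the Hajnal--Szemer\'edi theorem have seen recent progress \cite{CheLiSunWan,GaoSha,LinYan,NiuZha}, but those results do not involve lists.

We replace the constant $\frac76$ with the optimal constant $1$. This settles the conjecture asymptotically, although we do not prove it in its exact form.

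\begin{theorem}\label{T:main}
There is an absolute constant $C$ such that, if $0<\eps<1$ and $k\geq\exp(C\eps^{-3})$, then every graph of maximum degree at most $(1-\eps)k$ is equitably $k$-choosable.
\end{theorem}

The hypothesis leaves some room in the degrees but none in the class sizes: when all the lists are equal and $k$ divides $n$, every colour must be used exactly $n/k$ times. We obtain Theorem~\ref{T:main} from the following stronger, local statement.

\begin{theorem}\label{T:local}
There is an absolute constant $C$ such that the following holds whenever $0<\eps<1$ and $k\geq\exp(C\eps^{-3})$. Let $s$ be a positive integer, let $G$ be a graph with at most $sk$ vertices and maximum degree at most $(1-\eps)k$, let $L$ be a $k$-assignment for $G$, and let $p$ be a vertex of $G$. Then any $s$-bounded $L$-colouring of $G-p$ can be turned into an $s$-bounded $L$-colouring of $G$ by colouring $p$ and recolouring at most $\exp(C\eps^{-3})$ other vertices.
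\end{theorem}

Choosing $\eps$ in terms of the maximum degree gives the bound stated in the abstract.

\begin{corollary}\label{C:bound}
There is an absolute constant $C'$ such that every graph of maximum degree $\Delta\geq2$ is equitably $k$-choosable for each integer $k\geq\Delta+C'\Delta/(\log\Delta)^{1/3}$.
\end{corollary}

Our approach resembles the rebalancing argument used by Horsley and \'O Cath\'ain \cite{HorOCa} to sequence partial Steiner systems. They correct the class sizes of a partition by moving vertices into deficient classes. Certain buffers are left untouched, and a count shows that the buffered and blocked vertices cannot account for everything. In our setting no single move need be available, so we use short chains of moves and ask that they can be found clear of any small buffer. This allows chains to be combined.

We borrow from several sources. The final count, and the exchange of a vertex for two nonadjacent vertices that it alone blocks, come from the short proofs of the Hajnal--Szemer\'edi theorem in \cite{KieKos08,KieKosMydSze}. Tracking reachability over a hierarchy of lengths is familiar from the absorbing method \cite{Han,LoMar}. The proof below is self-contained.

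\section{Proof of Theorems~\ref{T:main} and \ref{T:local}}

Fix $\eps$ with $0<\eps<1$. Let $\delta=\eps^3/100$ and $J=\lceil1/\delta\rceil+1$, and define
\[\ell_i=2\cdot4^i\quad\text{and}\quad m_i=10(J+1-i)\ell_J\qquad\text{for } i\in\{0,\ldots,J\}.\]
Thus $\ell_{i+1}\geq2\ell_i+3$ and $m_i=m_{i+1}+10\ell_J$. Write $m=m_0$. We assume that
\begin{equation}\label{E:klarge}
\sqrt k\geq12m/\delta^3,
\end{equation}
and use this without comment to absorb lower order terms. Both $2\ell_J$ and $(12m/\delta^3)^2$ are at most $\exp(C\eps^{-3})$ for a suitable absolute constant $C$.

Let $s$, $G$, $L$ and $p$ be as in Theorem~\ref{T:local}, and let $\varphi$ be an $s$-bounded $L$-colouring of $G-p$. The vertex $p$ has no colour, and any condition that mentions $\varphi(p)$ is to be ignored. Let $V_\gamma$ be the set of vertices of colour $\gamma$, and for a set $S$ of colours let $V_S=\bigcup_{\gamma\in S}V_\gamma$. A colour $\gamma$ is \emph{full} if $|V_\gamma|=s$ and \emph{deficient} otherwise. There are fewer than $k$ full colours, because $G-p$ has fewer than $sk$ vertices. For each full colour $\gamma$, fix a vertex $r_\gamma\in V_\gamma$. For each deficient colour $\gamma$, introduce a new symbol $u$, called the \emph{vacancy} of $\gamma$, and put $\varphi(u)=\gamma$.

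A \emph{move} is a pair $(w,\gamma)$ where $w$ is a vertex of $G$ and $\gamma\in L(w)$. It is \emph{free} if $\gamma\neq\varphi(w)$ and $w$ has no neighbour in $V_\gamma$. Every vertex has at least $\eps k-1$ free moves. For a set $M$ of moves, $V(M)$ denotes the set of their vertices, and the \emph{colours of $M$} are the colours of these moves.

Let $v$ be a vertex of $G$, and let $u$ be a vertex of $G-p$ or a vacancy. A set $M$ of moves with distinct vertices is a \emph{chain from $v$ to $u$} if $v\in V(M)$, $u\notin V(M)$ and the following hold.
\begin{itemize}
\item[(C1)] Any two moves in $M$ with the same colour have nonadjacent vertices.
\item[(C2)] For each $(w,\gamma)\in M$, every neighbour of $w$ in $V_\gamma$ is in $V(M)\cup\{u\}$.
\item[(C3)] For each colour $\gamma$, the number of moves in $M$ with colour $\gamma$ is the number of elements $x$ of $(V(M)\setminus\{v\})\cup\{u\}$ with $\varphi(x)=\gamma$.
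\end{itemize}
Informally, a chain finds a place for $v$ at the cost of evicting $u$. Summing (C3) over all colours shows that $p\notin V(M)\setminus\{v\}$.

Suppose $M$ is a chain from $p$ to a vacancy, and give $w$ the colour $\gamma$ for each $(w,\gamma)\in M$. The result is an $L$-colouring of $G$ by (C1) and (C2). By (C3), one deficient class grows by one and all other classes keep their sizes. So, to prove Theorem~\ref{T:local}, we may assume the following and seek a contradiction.
\begin{itemize}
\item[(A)] There is no chain from $p$ to a vacancy with at most $2\ell_J$ moves.
\end{itemize}

We next describe when chains can be combined. Call $s$ \emph{small} if $s\leq\sqrt k$ and \emph{large} otherwise.
\begin{itemize}
\item If $s$ is small, two moves \emph{clash} when they have the same colour.
\item If $s$ is large, two moves \emph{clash} when they have the same vertex, or have the same colour and adjacent vertices.
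\end{itemize}
The distinction is made because, when $s$ is large, we will need two chains that end in the same class. A set $M$ of moves \emph{avoids} a set $Q$ of moves if no move in $M$ clashes with a move in $Q$. For a vertex $x\neq p$, let $x^\circ$ be the move $(x,\varphi(x))$. When $x$ is a vacancy, $x^\circ$ is to be omitted from any set in which it is listed. Let
\[Q^*=Q\cup\{x^\circ:x\in V(Q)\setminus\{p\}\}.\]

\begin{lemma}\label{L:join}
Let $M$ be a chain from $v$ to $u$.
\begin{itemize}
\item[\textup{(i)}] If $x\notin\{p,v\}$ is a vertex and $M$ avoids $\{x^\circ\}$, then $x\notin V(M)$.
\item[\textup{(ii)}] If $M'$ is a chain from $u$ to $w$ that avoids $M^*$, and $w\notin V(M)$, then $M\cup M'$ is a chain from $v$ to $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate if $s$ is large. If $s$ is small and $x\in V(M)$, then $M$ contains a move of colour $\varphi(x)$ by (C3), and this clashes with $x^\circ$. For (ii), note that $u\notin V(M)$ and $p\notin V(M')$, so $V(M)$ and $V(M')$ are disjoint by (i). Then (C1) holds for $M\cup M'$ because $M'$ avoids $M$, (C2) holds because $u\in V(M')$, and (C3) follows by addition.
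\end{proof}

Let $v$ be a vertex and $\beta\neq\varphi(v)$ a full colour. A set $Q$ of moves is a \emph{$(v,\beta)$-buffer} if either $s$ is small and $\beta$ is not a colour of $Q$, or $s$ is large and $v\notin V(Q)$. For $i\in\{0,\ldots,J\}$, let $R_i(v)$ be the set of full colours $\beta\neq\varphi(v)$ with the following property.
\begin{quote}
For each $u\in V_\beta$ and each $(v,\beta)$-buffer $Q$ with $|Q|\leq m_i$, there is a chain from $v$ to $u$ that has at most $\ell_i$ moves and avoids $Q$.
\end{quote}
Clearly $R_0(v)\subseteq R_1(v)\subseteq\cdots\subseteq R_J(v)$. The next two lemmas bound the sizes of these sets from above and below.

\begin{lemma}\label{L:upper}
We have $|R_J(p)|\leq(1-\eps)k$.
\end{lemma}

\begin{proof}
Let $R=R_J(p)$, let $y\in V_R$, and let $\gamma\in L(y)$ be deficient. There is a chain from $p$ to $y$ that has at most $\ell_J$ moves and avoids $\{(y,\gamma)\}$. If $(y,\gamma)$ were free, adding it would give a chain from $p$ to the vacancy of $\gamma$, contrary to (A). So $y$ has a neighbour in $V_\gamma$.

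Let $f<k$ be the number of full colours. Each vertex in $V_R$ has at least $k-f$ neighbours with deficient colours, and fewer than $(k-f)s$ vertices have deficient colours. Counting edges gives $|R|s(k-f)\leq(k-f)s(1-\eps)k$.
\end{proof}

A \emph{lead} to a vertex $v\neq p$ is a chain from $p$ to $v$ with at most $\ell_J$ moves. We regard the empty set as a lead to $p$. If $M_0$ is a lead to $v$, then $|M_0^*|\leq2\ell_J$ and $v\notin V(M_0^*)$. Further, by (A) and Lemma~\ref{L:join}(ii),
\begin{itemize}
\item[(A$'$)] no chain from $v$ to a vacancy has at most $\ell_J$ moves and avoids $M_0^*$.
\end{itemize}

\begin{lemma}\label{L:lower}
If there is a lead to $v$, then $|R_0(v)|\geq\eps^2k/8$.
\end{lemma}

\begin{proof}
Let $M_0$ be a lead to $v$. Let $D$ be the set of colours $\gamma$ such that $(v,\gamma)$ is free and $\gamma$ is not a colour of $M_0^*$. Then $|D|\geq\eps k/2$, and every colour in $D$ is full by (A$'$). No vertex of $V_D$ lies in $V(M_0)$.

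Call a free move $(y,\beta)$ a \emph{continuation} if $y\in V_D$, $\beta\neq\varphi(v)$ and $\beta$ is not a colour of $M_0^*$. For such a move, the set
\begin{equation}\label{E:twoMoves}
\{(v,\varphi(y)),(y,\beta)\}
\end{equation}
avoids $M_0^*$ and is a chain from $v$ to any $u$ with $\varphi(u)=\beta$. So $\beta$ is full by (A$'$). There are at least $\eps^2sk^2/4$ continuations. They use fewer than $k$ colours, each at most $sk$ times. Hence at least $\eps^2k/8$ colours are each used by at least $\eps^2sk/8$ continuations.

Let $\beta$ be one of these colours and let $Q$ be a $(v,\beta)$-buffer with $|Q|\leq m$. At most $ms$ vertices $y$ have $\varphi(y)$ among the colours of $Q$. If $s$ is large, at most $mk\leq ms\sqrt k$ vertices are in $V(Q)$ or have a neighbour there. For any continuation $(y,\beta)$ with $y$ of neither kind, the chain \eqref{E:twoMoves} avoids $Q$. Such a continuation exists, and so $\beta\in R_0(v)$.
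\end{proof}

We now find a vertex for which the set of reachable colours barely changes when we allow longer chains, or start again from one of the classes reached.

\begin{lemma}\label{L:stable}
There are a vertex $v$, a lead $M_0$ to $v$, and an integer $j\in\{0,\ldots,J-1\}$ such that the sets $S=R_j(v)$ and $S^+=R_{j+1}(v)$ satisfy
\begin{itemize}
\item[\textup{(S1)}] $|S^+|\leq(1-\eps)k$;
\item[\textup{(S2)}] $|S|\geq|S^+|-\delta k$; and
\item[\textup{(S3)}] $|R_j(r_\gamma)|\geq|S^+|-\delta k$ for each $\gamma\in S$ that is not a colour of $M_0^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Begin with $v=p$, $M_0=\emptyset$ and $j=J-1$, so that (S1) holds by Lemma~\ref{L:upper}. If (S2) fails, decrease $j$ by one. If instead (S3) fails for a colour $\gamma$, then $M_0^*$ is a $(v,\gamma)$-buffer and $r_\gamma\notin V(M_0)$. So we can take a chain from $v$ to $r_\gamma$ that has at most $\ell_j$ moves and avoids $M_0^*$, and add it to $M_0$ using Lemma~\ref{L:join}(ii). We then replace $v$ with $r_\gamma$ and decrease $j$ by one.

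Each such step reduces $|R_{j+1}(v)|$ by more than $\delta k$. Thus (S1) is maintained, there are fewer than $1/\delta$ steps, and $j$ never becomes negative. Throughout, $|M_0|\leq\ell_0+\cdots+\ell_{J-1}\leq\ell_J$.
\end{proof}

Fix $v$, $M_0$, $j$, $S$ and $S^+$ as in Lemma~\ref{L:stable}. Call a colour \emph{outer} if it is not in $S^+$ and is not $\varphi(v)$. For each outer colour $\gamma$ we choose $u_\gamma$ with $\varphi(u_\gamma)=\gamma$, and a set $Q_\gamma$ of at most $m_{j+1}$ moves, such that
\begin{itemize}
\item[(W)] no chain from $v$ to $u_\gamma$ has at most $\ell_{j+1}$ moves and avoids $Q_\gamma$.
\end{itemize}
If $\gamma$ is full, the definition of $R_{j+1}(v)$ provides such a choice in which $Q_\gamma$ is a $(v,\gamma)$-buffer. If $\gamma$ is deficient, we take $u_\gamma$ to be its vacancy and $Q_\gamma=M_0^*$, and (W) follows from (A$'$). In both cases, $v\notin V(Q_\gamma)$ when $s$ is large.

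The next lemma shows that most colours in $S$ can be reached from most others.

\begin{lemma}\label{L:core}
There is a set $T\subseteq S$ with $|S\setminus T|\leq8\delta k/\eps$ such that, for each $\beta\in T$, we have $\beta\in R_j(r_\gamma)$ for all but at most $\eps k/4$ colours $\gamma\in S$.
\end{lemma}

\begin{proof}
Let $\beta$ be a full outer colour, and let $\gamma\in S$ be such that $\beta\in R_j(r_\gamma)$. We claim that $\gamma$ is one of the at most $2m$ colours of $Q_\beta^*$. Suppose not. Then $Q_\beta\cup\{u_\beta^\circ\}$ is a $(v,\gamma)$-buffer, so some chain $M_1$ from $v$ to $r_\gamma$ has at most $\ell_j$ moves and avoids it. In particular, $u_\beta\notin V(M_1)$.

The set $Q_\beta\cup M_1^*$ has at most $m_j$ moves and is an $(r_\gamma,\beta)$-buffer. Indeed, $r_\gamma$ is not one of its vertices. If $s$ is small, then $\beta$ is a colour of neither $Q_\beta$ nor $M_1$, and by (C3) every colour of $M_1^*$ is either a colour of $M_1$ or $\varphi(v)$. So some chain $M_2$ from $r_\gamma$ to $u_\beta$ has at most $\ell_j$ moves and avoids $Q_\beta\cup M_1^*$. By Lemma~\ref{L:join}(ii), $M_1\cup M_2$ contradicts (W). This proves the claim.

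Allowing for the colour $\varphi(v)$, the claim gives $\sum_{\gamma\in S}|R_j(r_\gamma)\setminus S^+|\leq(2m+1)k$. By (S3), all but at most $m$ colours $\gamma\in S$ satisfy
\[|S^+\setminus R_j(r_\gamma)|\leq\delta k+|R_j(r_\gamma)\setminus S^+|.\]
So at most $\delta k^2+4mk\leq2\delta k^2$ pairs $(\gamma,\beta)\in S\times S$ have $\beta\notin R_j(r_\gamma)$. Let $T$ consist of the colours $\beta\in S$ that are the second entry of at most $\eps k/4$ of these pairs.
\end{proof}

Fix such a set $T$. We now set aside the moves that interfere with the sets $Q_\gamma$. For $w\neq p$, say that a move $(w,\gamma)$ \emph{meets} a set $Q$ if $(w,\gamma)$ or $w^\circ$ clashes with a move in $Q$. Such a move is \emph{bad} if at least one of the following holds.
\begin{itemize}
\item[(B1)] It meets $M_0^*$, or $\gamma=\varphi(v)$.
\item[(B2)] The colour $\gamma$ is full and outer, and the move meets $Q_\gamma$.
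\item[(B3)] It meets $Q_\alpha$ for more than $\sqrt k$ full outer colours $\alpha$.
\end{itemize}
So if $\gamma\notin S^+$ and $(w,\gamma)$ is not bad, then $\gamma$ is outer and $(w,\gamma)$ does not meet $Q_\gamma$. A vertex $w\neq p$ is \emph{bad} if it has more than $\delta k$ bad moves, or if $s$ is large, $\varphi(w)$ is full and outer, and $w\in V(Q_{\varphi(w)})$. Every vertex of $V(M_0)\setminus\{p\}$ is bad, because all of its moves obey (B1).

\begin{lemma}\label{L:bad}
At most $\delta sk$ vertices are bad or have more than $\delta k$ bad neighbours.
\end{lemma}

\begin{proof}
Consider the moves that meet a single move $(w',\gamma')$. If $s$ is small, these have colour $\gamma'$ or have their vertex in $V_{\gamma'}$, so there are at most $2sk$ of them. If $s$ is large, there are at most $k$ at $w'$, at most $k$ with colour $\gamma'$ at neighbours of $w'$, and at most $sk$ at vertices in $V_{\gamma'}$. Thus any set of at most $m$ moves is met by at most $3msk$ moves. It follows that at most $(3m+1)sk$ moves obey (B1), and at most $3msk^{3/2}$ obey (B3).

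Let $\gamma$ be full and outer, and suppose $(w,\gamma)$ meets $Q_\gamma$. If $s$ is small, then $\gamma$ is not a colour of $Q_\gamma$, so $\varphi(w)$ is, and there are at most $ms$ choices for $w$. If $s$ is large, then $w$ is in $V(Q_\gamma)$ or has a neighbour there, and there are at most $mk\leq ms\sqrt k$ choices. So at most $msk^{3/2}$ moves obey (B2).

In total there are at most $5msk^{3/2}$ bad moves, and hence at most
\[5ms\sqrt k/\delta+ms\sqrt k\leq6ms\sqrt k/\delta\]
bad vertices. At most $6ms\sqrt k/\delta^2$ vertices have more than $\delta k$ bad neighbours, and the lemma follows from \eqref{E:klarge}.
\end{proof}

Our last lemma describes how the remaining moves out of $V_S$ are blocked.

\begin{lemma}\label{L:blocked}
Let $y\in V_S$, and let $(y,\alpha)$ be a move that is not bad, where $\alpha\notin S^+$.
\begin{itemize}
\item[\textup{(i)}] The vertex $y$ has a neighbour in $V_\alpha$.
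\item[\textup{(ii)}] Suppose $z$ is the only neighbour of $y$ in $V_\alpha$, and $z$ is not bad. Then $z$ has at most $2\delta k$ free moves with colours not in $S^+$.
\item[\textup{(iii)}] Suppose in addition that $y'\in V_T\setminus\{y\}$, that $(y',\alpha)$ is a move that is not bad, and that $z$ is the only neighbour of $y'$ in $V_\alpha$. Then either $y$ and $y'$ are adjacent, or $s$ is small and $\varphi(y)=\varphi(y')$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma$ be an outer colour such that $(y,\alpha)$ does not meet $Q_\gamma$. Let $P$ be a set of at most seven moves such that $v\notin V(P)$ and, if $s$ is small, $\varphi(y)$ is not a colour of $P$. Then $Q_\gamma\cup P$ is a $(v,\varphi(y))$-buffer with at most $m_j$ moves. Since $\varphi(y)\in S$, there is a chain from $v$ to $y$ that has at most $\ell_j$ moves and avoids $Q_\gamma\cup P$. Denote such a chain by $M(\gamma,P)$. In each use below, the vertices of $P$ have colours that are outer or in $S$, and so none of them is $v$.

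(i) Suppose $(y,\alpha)$ is free. Adding it to $M(\alpha,\{(y,\alpha),u_\alpha^\circ\})$ gives a chain from $v$ to $u_\alpha$ that avoids $Q_\alpha$, contrary to (W).

(ii) At most $\delta k$ moves at $z$ are bad, and $(y,\alpha)$ meets $Q_\gamma$ for at most $\sqrt k$ outer colours $\gamma$. So, if (ii) fails, there is an outer colour $\gamma$ such that $(z,\gamma)$ is free and neither $(z,\gamma)$ nor $(y,\alpha)$ meets $Q_\gamma$. Adding these two moves to
\[M\bigl(\gamma,\{(y,\alpha),(z,\gamma),z^\circ,u_\gamma^\circ\}\bigr)\]
gives a chain from $v$ to $u_\gamma$ that avoids $Q_\gamma$, contrary to (W).

(iii) Suppose that $y$ and $y'$ are nonadjacent and that, if $s$ is small, $\varphi(y)\neq\varphi(y')$. We have $z\neq u_\alpha$, since otherwise adding $(y,\alpha)$ to $M(\alpha,\{(y,\alpha),z^\circ\})$ would contradict (W).

By (ii) and (S2), $z$ has at least $\eps k-1-3\delta k$ free moves with colours in $S$. Since $\varphi(y')\in T$, we can therefore choose $\gamma\in S\setminus\{\varphi(y),\varphi(y')\}$ such that $(z,\gamma)$ is free, $\varphi(y')\in R_j(r_\gamma)$, and $\gamma$ is not a colour of $Q_\alpha^*$. Let
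\[P=\{(y,\alpha),(y',\alpha),(z,\gamma)\}.\]
Then $P$ avoids $Q_\alpha$. For the first two moves this holds because they are not bad. For the third it holds by the choice of $\gamma$ and because, when $s$ is large, $z\notin V(Q_\alpha)$ since $z$ is not bad. Let
\[M_1=M\bigl(\alpha,\,P\cup\{z^\circ,u_\alpha^\circ,(y')^\circ,r_\gamma^\circ\}\bigr)
\qquad\text{and}\qquad
Q=Q_\alpha\cup P\cup\{y^\circ,z^\circ,u_\alpha^\circ\}\cup M_1^*.\]
By Lemma~\ref{L:join}(i), none of $y$, $y'$, $z$, $u_\alpha$ and $r_\gamma$ is in $V(M_1)$.

We have $|Q|\leq m_{j+1}+6+2\ell_j\leq m_j$, and we claim that $Q$ is an $(r_\gamma,\varphi(y'))$-buffer. If $s$ is large, this holds because $r_\gamma\notin V(M_1)$ and, by the choice of $\gamma$, $r_\gamma\notin V(Q_\alpha)\cup\{y,y',z,u_\alpha\}$. Suppose $s$ is small. Then $\varphi(y')$ is not a colour of $Q_\alpha$, because $(y',\alpha)$ does not meet $Q_\alpha$. It differs from $\alpha$, $\gamma$, $\varphi(y)$ and $\varphi(v)$. It is not a colour of $M_1$, because $M_1$ avoids $\{(y')^\circ\}$, and so by (C3) it is not a colour of $M_1^*$. This proves the claim.

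Thus some chain $M_2$ from $r_\gamma$ to $y'$ has at most $\ell_j$ moves and avoids $Q$. Let $M=M_1\cup P\cup M_2$. By Lemma~\ref{L:join}(i), the moves in $M$ have distinct vertices and $u_\alpha\notin V(M)$. Condition (C1) holds for $M$ because its three parts avoid one another and $y$ and $y'$ are nonadjacent. Condition (C2) holds because $y,y',z\in V(M)$ and $(z,\gamma)$ is free. For (C3), the colours of the moves in $M_1$, $P$ and $M_2$, counted with multiplicity, are the values of $\varphi$ on
\[(V(M_1)\setminus\{v\})\cup\{y\},\qquad\{z,u_\alpha,r_\gamma\}\qquad\text{and}\qquad(V(M_2)\setminus\{r_\gamma\})\cup\{y'\}\]
respectively, and these sets partition $(V(M)\setminus\{v\})\cup\{u_\alpha\}$. So $M$ is a chain from $v$ to $u_\alpha$. It avoids $Q_\alpha$ and has at most $2\ell_j+3\leq\ell_{j+1}$ moves, contrary to (W).
\end{proof}

It remains to show that there are too few vertices outside $V_{S^+}$ to do all of this blocking.

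\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:local}.}}]
We continue to assume (A). Let $b=|S^+|$ and $a=k-b$. By (S1) and Lemma~\ref{L:lower}, $a\geq\eps k$ and $b\geq\eps^2k/8$. Let $Z$ be the set of vertices of $G-p$ whose colours are not in $S^+$, and note that $|Z|\leq sk-bs=as$. Let $Y$ be the set of vertices in $V_T$ that are not bad and have at most $\delta k$ bad neighbours. By (S2) and Lemmas~\ref{L:core} and \ref{L:bad},
\begin{equation}\label{E:Ysize}
|Y|\geq(b-2\delta k-8\delta k/\eps)s\geq(b-\eps^2k/10)s>0.
\end{equation}

Put $a'=\lceil a-2\delta k\rceil$ and $b'=b-\eps k/2$. Every list has at least $a$ colours not in $S^+$. So, for each $y\in Y$, we can \emph{select} $a'$ moves $(y,\alpha)$ such that $\alpha\notin S^+$, the move is not bad, and $y$ has no bad neighbour in $V_\alpha$. The \emph{blockers} of a selected move $(y,\alpha)$ are the neighbours of $y$ in $V_\alpha$. They lie in $Z$, and there is at least one by Lemma~\ref{L:blocked}(i). We will show that
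\begin{equation}\label{E:key}
|Y|a'\leq asb'.
\end{equation}

First suppose that $b\geq k/2$. Give each selected move weight $1$ and share this equally among its blockers. A vertex $z\in Z$ that is never the sole blocker of a selected move receives weight at most $(1-\eps)k/2\leq b'$. Now let $z$ be the sole blocker of some selected move. By Lemma~\ref{L:blocked}(ii), it has at least $a-1-2\delta k$ neighbours in $Z$. Hence it has at most
\[(1-\eps)k-(a-1-2\delta k)\leq b'\]
neighbours in $Y$, and again it receives weight at most $b'$. Summing over $Z$ gives \eqref{E:key}.

Now suppose that $b<k/2$, so that $a'\geq b'$. Let $H$ be the graph obtained from $G[Y]$ by joining all pairs of vertices of the same colour if $s$ is small, and let $H=G[Y]$ if $s$ is large. For $y\in Y$, let $\mu_y$ be the number of selected moves at $y$ that have at least two blockers. Then $y$ has at least $a'+\mu_y$ neighbours in $Z$, and so
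\[\deg_H(y)+1\leq(1-\eps)k-a'-\mu_y+\sqrt k\leq b'-\mu_y.\]
In particular, $b'>\mu_y$. For $z\in Z$, let $K_z$ be the set of vertices in $Y$ that have a selected move whose sole blocker is $z$. By Lemma~\ref{L:blocked}(iii), $K_z$ is a clique in $H$. Thus $|K_z|\leq b'-\mu_y$ for every $y\in K_z$, and hence $\sum_{y\in K_z}1/(b'-\mu_y)\leq1$. Each $y\in Y$ lies in exactly $a'-\mu_y$ of the sets $K_z$. Summing over $Z$ and using $a'\geq b'$, we obtain
\[as\geq|Z|\geq\sum_{y\in Y}\frac{a'-\mu_y}{b'-\mu_y}\geq|Y|\,\frac{a'}{b'},\]
which gives \eqref{E:key} in this case too.

Finally, by \eqref{E:Ysize} and the fact that $a\geq\eps k$,
\[|Y|a'\geq s(b-\eps^2k/10)(a-2\delta k)\geq s(ab-\eps^2k^2/8)>s(ab-\eps^2k^2/2)\geq asb'.\]
This contradicts \eqref{E:key}. So (A) is false, and the required colouring is obtained by making at most $2\ell_J$ moves.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:main} and Corollary~\ref{C:bound}.}}]
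Let $G$ have vertices $w_1,\ldots,w_n$ and let $s=\lceil n/k\rceil$. Applying Theorem~\ref{T:local} to $G[\{w_1,\ldots,w_i\}]$ with $p=w_i$, for $i=1,\ldots,n$ in turn, proves Theorem~\ref{T:main}.

For the corollary, let $\eps=(C/\log\Delta)^{1/3}$. If $\eps\leq\frac12$, then every $k\geq(1+2\eps)\Delta$ satisfies both $\Delta\leq(1-\eps)k$ and $k\geq\exp(C\eps^{-3})$, so Theorem~\ref{T:main} applies. Only finitely many values of $\Delta$ remain. For these, we take $C'$ large enough that $k\geq\max\{2\Delta,\exp(8C)\}$ and apply Theorem~\ref{T:main} with $\frac12$ in place of $\eps$.
\end{proof}

\section{Conclusion}

The exact conjecture of Kostochka, Pelsmajer and West is not settled by our argument. We rely on the gap between $k$ and $\Delta$ in three ways:
\begin{itemize}
\item it gives every vertex a linear number of free moves, so that chains can be steered around buffers;
\item it ensures, through Lemma~\ref{L:upper}, that a linear number of colours in each list lie outside $S^+$;
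\item it provides the surplus in the final count that absorbs the bad moves and bad vertices.
\end{itemize}
The logarithm in Corollary~\ref{C:bound} arises because Lemmas~\ref{L:core} and \ref{L:blocked}(iii) join two chains together, so that chain lengths grow geometrically over the levels used in Lemma~\ref{L:stable}. A natural next step would be to obtain a bound of the form $\Delta+O(\Delta^{1-c})$ for some constant $c>0$.

For fixed $\eps$, Theorem~\ref{T:local} also yields a deterministic polynomial time algorithm for finding the colouring in Theorem~\ref{T:main}. Each new vertex can be inserted by testing all sets of at most $2\ell_J$ moves.

\end{document}
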